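\documentclass[a4paper,twoside,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\newtheorem{lab}[prop]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Sym}{\mathsf{S}}
\newcommand{\wt}{\widetilde}
\newcommand{\bil}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\gram}{Gram}
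\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{The largest faces of generic Gram spectrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a generic sum of squares of large degree $2d$ in $n\ge3$ variables. We ask how large a face of rank $r$ of its Gram spectrahedron can be. For $r$ between a constant and $d$ the maximal dimension is exactly $\binom{r-2^{n-1}-1}{2}$, and the faces attaining it are Gram spectrahedra of rational normal scrolls. For $r=d^{\alpha+o(1)}$, with $0<\alpha<n-1$ not an integer, it is $\binom{r+1}{2}-(2^{n-1}+2^{\lceil\alpha\rceil}+o(1))r$. We also find the asymptotic dimension of the sets of forms that have larger faces. Some of these forms are smooth, so smoothness does not account for the generic behavior.
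\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\ge3$ is fixed. Let $\Sigma_{n,2d}$ be the cone of real forms of degree $2d$ in $n$ variables that are sums of squares. For $f\in\Sigma_{n,2d}$, the Gram spectrahedron $\gram(f)$ consists of the positive semidefinite matrices $G$ with $f=X^TGX$, where $X$ lists the monomials of degree $d$. Its points of rank $r$ correspond to the representations $f=p_1^2+\dots+p_r^2$ with linearly independent $p_i$, up to orthogonal transformations. See \cite{cpsv} for a survey.

The rank of a face $F$ of $\gram(f)$ is the rank of its relative interior points. Take the representation given by such a point, put $U=\spn(p_1,\dots,p_r)$, and let $U^2$ be the span of the products $p_ip_j$. Scheiderer \cite{scheiderer} showed that
\[
\dim F=\binom{r+1}{2}-\dim U^2 .
\]
Large faces therefore come from subspaces with a small square.

For arbitrary $f$, the smallest value of $\dim U^2$ is attained by a strongly stable subspace, by a result of Boij and Conca \cite{bc}. Vill \cite{vill} pointed out that the resulting forms are singular, and took up the question of what happens for generic $f$. He used that $U$ is base-point-free when $f$ is smooth, and bounded $\codim U^2$ independently of $n$ and $d$ if $\codim U<d$. This concerns the $d$ largest of the roughly $d^{n-1}/(n-1)!$ possible ranks. For binary forms, faces were studied in \cite{scheiderer,mayer}. At the low end of the range of ranks, Fr\"oberg, Ottaviani and Shapiro \cite{fos} proved that a generic complex form is a sum of $2^{n-1}$ squares; see \cite{ot,bs} for later developments.

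We determine the largest faces for generic $f$ in large degree, for ranks up to $d^{n-1-\epsilon}$, apart from transition ranges near the integer powers of $d$. Extreme points have rank $O(d^{(n-1)/2})$ by Pataki's bound \cite{pataki}, so this reaches far beyond the ranks at which they occur. Base-point-freeness is of no use here, since special smooth forms have larger faces than generic ones. Instead we use that the coefficients of $f$ are algebraically independent.

In Section~\ref{sec:examples} we construct large faces. Section~\ref{sec:additive} contains the tools we need from additive combinatorics. The analogy between subspaces with a small square and sets with a small sumset has been developed before, for instance in \cite{lecouvey,bcz}.

A direct parameter count does not give the upper bound, because subspaces with $\dim U^2=O(r)$ can depend on about $r^2$ parameters that are irrelevant for $f$. In Section~\ref{sec:reducing} we show that fixing only $r^{1+o(1)}$ parameters suffices to lift $U$ to a linear system on a fixed variety, which is swept out by images of $\P^{n-1}$. In Section~\ref{sec:lattice} we turn this linear system into a set of lattice points. This set is narrow in every direction in which the images move with many parameters. In Section~\ref{sec:narrow} we show that a generic form forces $2^{n-1}$ narrow directions, and in Section~\ref{sec:generic} we deduce the main result.

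Let $g(n,d,r)$ be the largest integer $\delta$ such that all forms in some non-empty open subset of $\Sigma_{n,2d}$ have a face of rank $r$ and dimension $\delta$. Outside a proper algebraic subset, no form has a larger face of rank $r$.

\begin{thm*}[Theorems~\ref{thm:exact} and~\ref{thm:asymptotic}]
Let $0<\epsilon<1$.
\begin{enumerate}
\item There are $r_1,d_1$ such that for $d\ge d_1$ and $r_1\le r\le d^{n-1-\epsilon}$,
\[
g(n,d,r)\le\binom{r-2^{n-1}-1}{2},
\]
with equality if $r\le d+2^{n-1}+1$.
\item Let $1\le j\le n-1$. As $d\to\infty$, uniformly for $d^{j-1+\epsilon}\le r\le d^{j-\epsilon}$,
\[
g(n,d,r)=\binom{r+1}{2}-\bigl(2^{n-1}+2^j+o(1)\bigr)r .
\]
\end{enumerate}
\end{thm*}

For comparison, if $n<r\le d$ there are singular forms with a face of dimension $\binom{r-1}{2}$ and smooth forms with a face of dimension at least $\binom{r-n}{2}$. We also identify the faces that attain the bound in (i), list all generic face dimensions of a fixed large rank, and measure the sets of forms with larger faces (Corollaries~\ref{cor:scroll} and~\ref{cor:list}, Theorem~\ref{thm:strata}).

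Our method does not reach ranks comparable to $d^{n-1}$, and we do not compute $r_1$ and $d_1$. Remark~\ref{rem:open} describes what is left open.

\section{Preliminaries}

We write $A=\C[x_1,\dots,x_n]$ and $R=\R[x_1,\dots,x_n]$, and abbreviate
\[
m=n-1\ge2,\qquad \rho=2^m,\qquad N_e=\dim A_e,\qquad N=N_d,
\]
where $N_e=0$ for $e<0$. The identity $N_e/N=\prod_{i=1}^m\frac{e+i}{d+i}$ gives
\begin{equation}\label{eq:ratio}
N_e\le\frac{e+1}{d+1}\cdot\frac{e+m}{d+m}\,N\le\frac{e+m}{d+m}\,N\qquad(0\le e\le d).
\end{equation}
Moreover $N_{2d}=\rho N-O(d^{m-1})$. For subspaces $U,V$ of a ring, $UV$ is the span of the products $uv$, and $U^a$ is the $a$-fold product. Implied constants may depend on $n$ and on the parameters called $\epsilon,C,\kappa,\tau$, but never on $d$ or $r$.

A subspace $U\subset R_d$ is \emph{$f$-facial} if $f$ is the sum of the squares of some basis of $U$. In this case $f\in U^2$.

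\begin{prop}[{\cite[Propositions 2.10 and 3.6]{scheiderer}}]\label{prop:faces}
The non-empty faces of rank $r$ of $\gram(f)$ correspond bijectively to the $f$-facial subspaces of dimension $r$. The face $F$ belonging to $U$ consists of the positive semidefinite tensors in $\Sym^2U$ that multiply out to $f$, and
\[
\dim F=\dim\ker(\Sym^2U\to U^2)=\binom{r+1}{2}-\dim U^2 .
\]
\end{prop}

These dimensions do not change under complexification, so we prove upper bounds over $\C$.

\begin{dfn}
A pair $(r,\delta)$ is \emph{typical} if the set of $f\in\Sigma_{n,2d}$ such that $\gram(f)$ has a face of rank $r$ and dimension $\delta$ has non-empty interior. Thus $g(n,d,r)$ is the largest $\delta$ for which $(r,\delta)$ is typical.
\end{dfn}

Let $k\subset\C$ be a subfield and $p$ a tuple of forms. We write $\td(p/k)$ for the transcendence degree over $k$ of the field generated by the coefficients of $p$, and $\td(p)=\td(p/\Q)$. Derivations of $\C$ act on forms coefficientwise, and
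\begin{equation}\label{eq:td}
\td(p/k)=\dim_\C\{\xi p\colon\xi\in\Der_k(\C)\}.
\end{equation}
We call $f\in A_{2d}$ \emph{generic} if $\td(f)=N_{2d}$. The dimension of a semialgebraic set defined over $\Q$ is the maximum of $\td$ over its points. Hence $(r,\delta)$ is typical if and only if some generic $f\in\Sigma_{n,2d}$ has a face of rank $r$ and dimension $\delta$.

\section{Subspaces with a small square}\label{sec:examples}

We obtain large faces by adding sufficiently general forms to a subspace with a small square.

\begin{thm}[{\cite[Theorem 4]{fos}}]\label{thm:fos}
The map $A_d^\rho\to A_{2d}$, $(p_i)\mapsto\sum p_i^2$, is dominant. Equivalently, $p_1A_d+\dots+p_\rho A_d=A_{2d}$ for all tuples in a non-empty Zariski-open set.
\end{thm}

\begin{prop}\label{prop:adding}
Let $r\le N$, let $V\subset R_d$ have dimension $r-s$ with $s\ge\rho$, and let $\Omega\subset R_d^s$ be non-empty and Zariski-open. Then every $f$ in some non-empty open subset of $\Sigma_{n,2d}$ has a facial subspace $V\oplus\spn(p_1,\dots,p_s)$ of dimension $r$ with $(p_i)\in\Omega$.
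\end{prop}
\begin{proof}
Shrink $\Omega$ so that the $p_i$ are linearly independent modulo $V$ and $\sum p_iR_d=R_{2d}$. Let $f_0$ be the sum of the squares of a basis of $V$. The map $(p_i)\mapsto f_0+\sum p_i^2$ is a submersion on $\Omega$, so its image is open.
\end{proof}

\begin{lab}\label{lab:small}
Let $1\le j\le m$ and $u\ge1$, and let $e$ be minimal with $\binom{e+j}{j}\ge u$. Every $u$-dimensional subspace $V_0\subset\R[x_1,\dots,x_{j+1}]_e$ satisfies
\[
\dim V_0^2\le\binom{2e+j}{j}=(2^j+o(1))u\qquad(u\to\infty).
\]
For $j=1$ we have $\dim V_0^2=2u-1$.
\end{lab}

\begin{cor}\label{cor:lower}
If $\rho<r\le d+\rho+1$ and $r\le N$, then $g(n,d,r)\ge\binom{r-\rho-1}{2}$. If $1\le j\le m$ and $r\le\binom{d+j}{j}$, then
\[
g(n,d,r)\ge\binom{r+1}{2}-(\rho+2^j+o(1))r\qquad(r\to\infty).
\]
\end{cor}
\begin{proof}
Take $V_0$ as in \ref{lab:small} with $u=r-\rho$, and apply Proposition~\ref{prop:adding} to $V=x_1^{d-e}V_0$. The faces obtained have dimension at least $\binom{u+1}{2}-\dim V_0^2$.
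\end{proof}

\begin{example}
Let $n<r\le d$. The space $x_1^{d-r+1}\R[x_1,x_2]_{r-1}$ gives singular forms with a face of rank $r$ and dimension $\binom{r-1}{2}$. The space
\[
U=x_1^{d-r+n}\R[x_1,x_2]_{r-n}\oplus\spn(x_2^d,\dots,x_n^d)
\]
is base-point-free, and it is $f$-facial for all $f$ in a non-empty open subset of $U^2$. By Bertini's theorem most of these $f$ are smooth. They have a face of rank $r$ and dimension at least $\binom{r-n}{2}$.
\end{example}

\section{Some additive combinatorics}\label{sec:additive}

We begin with two statements on finite-dimensional $\C$-subspaces of a field containing $\C$. The first is Pl\"unnecke's inequality, see \cite{lecouvey}. We include the proof, which is that of Petridis \cite{petridis}.

\begin{lem}\label{lem:pluennecke}
If $\dim U^2\le C\dim U$, then $\dim U^a\le C^a\dim U$ for all $a\ge1$.
\end{lem}
\begin{proof}
Choose $0\ne X\subset U$ minimizing $C'=\dim XU/\dim X$, so $C'\le C$. We claim that $\dim XUZ\le C'\dim XZ$ for every finite-dimensional $Z$. Write $Z=Z'\oplus\C z$ and $X'=\{x\in X\colon xz\in XZ'\}$. Then $X'Uz\subset XUZ'$. By induction and the choice of $X$,
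\begin{align*}
\dim XUZ&\le\dim XUZ'+\dim XU-\dim X'U\\
&\le C'(\dim XZ'+\dim X-\dim X')=C'\dim XZ .
\end{align*}
Hence $\dim U^a\le\dim XU^a\le C^a\dim X$.
\end{proof}

The second adapts Chang's covering argument \cite{chang}.

\begin{lem}\label{lem:chang}
Let $C\ge1$ and $r\ge2$, and put $\ell=1+\lfloor\sqrt{\log r}\rfloor$. Let $V\ne0$ satisfy $\dim V^a\le C^ar$ for all $a\ge1$. Then there is a subspace $V_0\subset V$ of dimension at most $\exp(O(\ell))$ such that every element of $V$ is a quotient $Q/P$ with $Q\in V_0^\ell$ and $0\ne P\in V_0^{\ell-1}$.
\end{lem}
\begin{proof}
Let $K=\lceil C\exp(\sqrt{\log r})\rceil$ and $W_0=\C$. As long as there are non-zero $z_1,\dots,z_K\in V$ for which the sum $\sum z_iW_a$ is direct, let $W_{a+1}$ be this sum. Since $K^a=\dim W_a\le C^ar$, the process stops at some $a\le\ell-1$. Now choose a maximal family of non-zero $z_i\in V$ for which $\sum z_iW_a$ is direct. It has fewer than $K$ members. Let $V_0$ be the span of all the elements chosen, of which there are at most $K\ell$.

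By maximality, $zW_a$ meets $\sum z_iW_a$ non-trivially for every $0\ne z\in V$. So $z$ is a quotient of elements of $V_0^{a+1}$ and $V_0^a$. Multiply both by a non-zero element of $V_0^{\ell-1-a}$.
\end{proof}

We also need two results on sumsets.

\begin{lem}[Freiman's Lemma, {\cite[Lemma 5.13]{tv}}]\label{lem:freiman}
If the finite set $B$ affinely spans $\R^{D-1}$, then $|B+B|\ge D|B|-\binom D2$.
\end{lem}

\begin{thm}[Freiman--Bilu Theorem, see \cite{gt}]\label{thm:bilu}
Let $j\ge1$ and $\eta>0$. A finite set $B\subset\Z^h$ with $|B+B|\le(2^j-\eta)|B|$ is covered by a number of affine subspaces of dimension at most $j-1$ that is bounded in terms of $j$ and $\eta$.
\end{thm}

\begin{cor}\label{cor:box}
Fix $h\ge\theta\ge0$, $j\ge1$ and $\epsilon>0$. Let $B\subset\Z^h$ affinely span $\R^h$, with $|B|\ge d^{j-1+\epsilon}$. Suppose that all coordinates of points of $B$ have absolute value at most $d\log d$, and the first $\theta$ coordinates at most $\log d$. Then
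\[
|B+B|\ge(\theta+2^j-o(1))|B|\qquad(d\to\infty).
\]
\end{cor}
\begin{proof}
Let $Y\subset\Z^\theta$ be the projection of $B$ to the first $\theta$ coordinates, and let $B_y$ be the fiber over $y$. Then $|Y|=d^{o(1)}$. Triangulate the convex hull of $Y$ with vertex set $Y$. Every vertex lies on at least $\theta$ edges, and the vertices and the midpoints of edges are pairwise distinct. Using $|B_y+B_{y'}|\ge|B_y|+|B_{y'}|-1$ for each edge $yy'$, we get
\[
|B+B|\ge\sum_{y\in Y}|B_y+B_y|+\theta|B|-|Y|^2 .
\]
The fibers with fewer than $d^{j-1+\epsilon/2}$ points contain $o(|B|)$ points in total. An affine subspace of dimension at most $j-1$ projects injectively to at most $j-1$ of the coordinates, so it contains at most $(2d\log d+1)^{j-1}$ points of $B$. By Theorem~\ref{thm:bilu}, all other fibers therefore satisfy $|B_y+B_y|\ge(2^j-o(1))|B_y|$.
\end{proof}

\section{Reducing the number of parameters}\label{sec:reducing}

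\begin{lab}\label{lab:setup}
In this and the next two sections we fix $C\ge1$ and consider
\[
U\subset A_d,\qquad\dim U=r\ge2,\qquad\dim U^2\le Cr,\qquad f\in U^2 .
\]
We put $\ell=1+\lfloor\sqrt{\log r}\rfloor$, so that $\exp(O(\ell))=r^{o(1)}$ as $r\to\infty$.
\end{lab}

Let $k\subset\C$ be algebraically closed and let $p=(p_1,\dots,p_s)$ be a tuple of elements of $U$. We grade the subring $k[p]\subset A$ by $\deg p_i=1$. Since $k$ is algebraically closed,
\[
S=k[p]\otimes_k\C
\]
is a graded domain. It maps onto $\C[p]\subset A$, but its dimension can be larger than $n$. One should think of $\Spec S\subset\C^s$ as the cone swept out by the images of all conjugates of $p\colon\C^n\to\C^s$ over $k$. We choose $k$ and $p$ so that all of $U$ lifts to this cone.

\begin{prop}\label{prop:lift}
In the situation of \ref{lab:setup} there are $k$ and $p$ with the following properties.
\begin{enumerate}
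\item $\td(p/k)\ge\td(f)-r\exp(O(\ell))$.
\item The map $S_\ell\to A_{\ell d}$ is injective.
\item There is an injective linear map $\sigma\colon U\to\Frac(S)$ whose image $\wt U$ contains $S_1$, and which identifies the kernels of $\Sym^2U\to U^2$ and $\Sym^2\wt U\to\wt U^2$.
\item Every element of $\wt U$ is a quotient $Q/P$ with $Q\in S_\ell$ and $0\ne P\in S_{\ell-1}$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:pluennecke}, we can apply Lemma~\ref{lem:chang} with constant $C^2$ to both $U$ and $U^2$. Let $p$ be a basis of the subspace obtained for $U$. Let $q$ consist of $f$ and a basis of the subspace obtained for $U^2$. Together $p$ and $q$ have at most $\exp(O(\ell))$ entries.

Put $J=6\ell+2$. Choose $\dim U^J\le C^Jr$ points of $\Q^n$ such that evaluation at these points is injective on $U^J$. Let $k$ be the algebraic closure in $\C$ of the field generated by the values of $p$ and $q$ at these points. Its transcendence degree over $\Q$ is at most $r\exp(O(\ell))$.

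Grade the domain $S'=k[p,q]\otimes_k\C\supset S$ by giving the entries of $q$ degree $2$, and let $\pi\colon S'\to A$ be the natural map. A $k$-basis of $k[p,q]_J\subset U^J$ evaluates to vectors with entries in $k$ that are linearly independent over $k$, hence over $\C$. So $\pi$ is injective in degree $J$. Multiplying by powers of $p_1$ shows that it is injective in all degrees up to $J$. This gives (ii).

For $w\in\{1,2\}$, call $Q/P$ a \emph{short fraction of weight $w$} if $P,Q\in S'$ are homogeneous, $P\ne0$, $\deg P\le2\ell$ and $\deg Q=\deg P+w$. Its \emph{value} is $\pi(Q)/\pi(P)$. A linear relation among at most three short fractions of the same weight holds if and only if it holds among their values, since clearing denominators gives an equation of degree at most $J$.

By the choice of $p$ and $q$, every element of $U^w$ is the value of a short fraction of weight $w$. By the previous paragraph this fraction is unique as an element of $\Frac(S')$, and we obtain injective linear maps $\sigma_w\colon U^w\to\Frac(S')$. The map $\sigma=\sigma_1$ satisfies (iv), and its image contains $S_1$. By (iv), for $u,u'\in U$ the product $\sigma(u)\sigma(u')$ is a short fraction of weight $2$, so it equals $\sigma_2(uu')$. This gives (iii).

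For every entry $q_i$ of $q$ we have $q_i\otimes1=\sigma_2(q_i)\in\wt U^2\subset\Frac(S)$. Hence $\dim S'=\dim S$, and so $\dim k[p,q]=\dim k[p]$. In particular $f$ is algebraic over the subfield $k(p)$ of $\C(x_1,\dots,x_n)$. Thus every $\xi\in\Der_k(\C)$ with $\xi p=0$ satisfies $\xi f=0$. By \eqref{eq:td} we get $\td(p/k)\ge\td(f/k)$, and (i) follows.
\end{proof}

\section{Passing to lattice points}\label{sec:lattice}

We keep $k$, $p$, $S$ and $\wt U$ from Proposition~\ref{prop:lift}, and put $D=\dim S$. We replace $\wt U$ by its set of leading exponents with respect to a valuation, as in the theory of Newton--Okounkov bodies \cite{kk}. We bound these exponents by comparing degrees in a filtration by order of vanishing. This is the idea behind the Pl\"ucker formulas and the slope method \cite{bost}.

\begin{lab}\label{lab:sheaf}
Let $\Xi$ consist of the derivations in $\Der_k(\C)$ and the derivations $x_i\partial/\partial x_j$. All of them are $k$-derivations of $A$ that preserve degrees. Let
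\[
\cE\subset\cO_{\P^m}(d)^s
\]
be the subsheaf generated by the sections $\xi p$ with $\xi\in\Xi$. Euler's formula and \eqref{eq:td} give
\begin{equation}\label{eq:h0}
p\in H^0(\cE),\qquad\td(p/k)\le h^0(\cE).
\end{equation}
Every $k$-derivation $k(p)\to\C(x_1,\dots,x_n)$ is a linear combination of restrictions of elements of $\Xi$. So $\cE$ has rank $D$. The singular locus of $\Spec S$ is defined over $k$, so for general $x$ the point $p(x)$ is a smooth point of $\Spec S$. The fiber of $\cE$ at $x$ is the tangent space at this point.

Let $L\subset\P^m$ be a general line. Then $\cE|_L$ is a globally generated vector bundle. Let $\cT$ be its quotient by the line subbundle that is generically spanned by $p$, and write
\[
\cT=\cO_L(b_1)\oplus\dots\oplus\cO_L(b_{D-1}),\qquad b_1\ge\dots\ge b_{D-1}\ge0 .
\]
\end{lab}

\begin{prop}\label{prop:lattice}
There is a set $B\subset\Z^{D-1}$ that contains $0$ and the unit vectors, has $|B|=r$ and $|B+B|\le\dim U^2$, and satisfies
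\[
|\beta_i|\le\ell d,\qquad b_i|\beta_i|\le2^D\ell d\qquad(\beta\in B,\ 1\le i\le D-1).
\]
\end{prop}
\begin{proof}
Let $\K=\C(L)$. Restricting $p$ to $L$ gives a smooth $\K$-point $z$ of $\Proj S$, whose tangent space is the generic fiber of $\cT$. Choose local parameters $w_1,\dots,w_{D-1}$ at $z$ whose differentials are dual to a basis adapted to the splitting of $\cT$. Choose $y\in S_1$ not vanishing at $z$. For $0\ne G\in S_a\otimes_\C\K$, expand $G/y^a$ in $\K[[w]]$, and let $v(G)$ be the smallest exponent that occurs, in the degree-lexicographic order. Then $v$ is additive on products and extends to homogeneous fractions. A finite-dimensional $\K$-space of fractions of one degree has as many values as its dimension.

Put $\Gamma_a=v(S_a\otimes\K)$ and $B=v(\wt U\otimes\K)$, omitting the zero element. By Proposition~\ref{prop:lift}~(iii), $|B|=r$ and $|B+B|\le\dim U^2$. Moreover $B\supset\Gamma_1$, and $\Gamma_1$ contains $0$ and the unit vectors.

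We claim that
\begin{equation}\label{eq:pluecker}
\sum_{\beta\in\Gamma_a}\bil{b}{\beta}\le ad\,\dim S_a\qquad(a\ge1).
\end{equation}
For $\beta\in\Gamma_a$, let $\cV_{>\beta}\subset\cV_{\ge\beta}$ be the subbundles of the trivial bundle $S_a\otimes\cO_L$ defined by $v>\beta$ and $v\ge\beta$. Put $h=\beta_1+\dots+\beta_{D-1}$. A local section $G$ of $\cV_{\ge\beta}$ vanishes to order at least $h$ at the $\K$-point of the cone $\Spec S$ given by $p$. Its $h$-th derivative $G^{(h)}$ is therefore a well-defined symmetric multilinear form on the generic fiber of $\cE|_L$, with values in the rational sections of $\cO_L(ad)$. As $G$ is homogeneous, this form vanishes when one argument is $p$.

We check that $G^{(h)}$ has no poles. Write $G=\sum G_\nu\otimes c_\nu$ with $G_\nu\in k[p]_a\subset A_{ad}$ and local regular functions $c_\nu$ on $L$. For $\xi_1,\dots,\xi_h\in\Xi$,
\begin{equation}\label{eq:derivative}
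G^{(h)}(\xi_1p,\dots,\xi_hp)=\sum_\nu c_\nu\,(\xi_1\cdots\xi_hG_\nu)|_L .
\end{equation}
To see this, take variables $t_1,\dots,t_h$ with $t_i^2=0$. Applying $\prod_i(1+t_i\xi_i)$, restricting to $L$ and dehomogenizing gives a $k$-algebra homomorphism $k[p]\to\K[t_1,\dots,t_h]$. Extend it $\K$-linearly to $k[p]\otimes_k\K=S\otimes_\C\K$. Both sides of \eqref{eq:derivative} are the coefficient of $t_1\cdots t_h$ in the image of $G$.

The right side of \eqref{eq:derivative} is regular, and the sections $\xi p$ generate $\cE$. So $G^{(h)}$ is a regular multilinear form on $\cT$ with values in $\cO_L(ad)$. Restricting it to $\bigotimes_i\cO_L(b_i)^{\otimes\beta_i}$ gives a map
\[
\cV_{\ge\beta}\to\cO_L(ad-\bil{b}{\beta})
\]
with kernel $\cV_{>\beta}$. Thus the line bundle $\cV_{\ge\beta}/\cV_{>\beta}$ has degree at most $ad-\bil b\beta$. The degrees of these line bundles add up to $0$, which proves \eqref{eq:pluecker}.

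Now let $\beta\in\Gamma_\ell$. For every $a\ge1$ we have $a\beta+\Gamma_{a\ell}\subset\Gamma_{2a\ell}$. All summands in \eqref{eq:pluecker} are non-negative, so
\[
a\bil b\beta\dim S_{a\ell}\le2a\ell d\,\dim S_{2a\ell}.
\]
Letting $a\to\infty$ gives $\bil b\beta\le2^D\ell d$. Next, write $\beta=v(G)$ with $G\in S_\ell\otimes\K$. By Proposition~\ref{prop:lift}~(ii), the image of $G$ in $A_{\ell d}\otimes\K$ is non-zero. It vanishes to order at least $\sum\beta_i$ at a $\K$-point of $\P^m$, so $\sum\beta_i\le\ell d$.

Finally, Proposition~\ref{prop:lift}~(iv) says that for each $u\in\wt U$ the linear map $(P,Q)\mapsto uP-Q$ on $S_{\ell-1}\oplus S_\ell$ has a non-zero kernel. This is the vanishing of certain minors, so it also holds for $u\in\wt U\otimes\K$. Hence $B\subset\Gamma_\ell-\Gamma_{\ell-1}$. Since $\Gamma_{\ell-1}\subset\Gamma_\ell$ and the coordinates of points of $\Gamma_\ell$ are non-negative, the stated bounds follow.
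\end{proof}

Since $D\le|B|=r$, Lemma~\ref{lem:freiman} gives the following.

\begin{cor}\label{cor:D}
We have $\dim U^2\ge Dr-\binom D2\ge Dr/2$. In particular $D\le2C$.
\end{cor}

\section{Counting narrow directions}\label{sec:narrow}

Fix $0<\tau<1$ and let
\[
\theta=\#\{i\colon b_i\ge\tau d\}.
\]
By Proposition~\ref{prop:lattice} and Corollary~\ref{cor:D}, the first $\theta$ coordinates of the points of $B$ are $O(\ell)$. We now bound $\theta$ from below in terms of $\td(f)$. We use two standard facts on sheaves on $\P^m$.

\begin{thm}[Grauert--M\"ulich Theorem, {\cite[Section 3.1]{hl}}]\label{thm:gm}
Let $\cG$ be a slope-semistable torsion-free sheaf on $\P^m$. If its restriction to a general line is $\bigoplus\cO(a_i)$ with $a_1\ge a_2\ge\dots$, then $a_i-a_{i+1}\le1$ for all $i$.
\end{thm}

\begin{lem}\label{lem:sections}
Let $\cG$ be a torsion-free sheaf on $\P^m$ that is locally free along a line $L$, with $\cG|_L=\bigoplus\cO_L(a_i)$. Then $h^0(\cG)\le\sum N_{a_i}$.
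\end{lem}
\begin{proof}
Filter $H^0(\cG)$ by the order of vanishing along $L$. The $e$-th graded piece embeds in a sum of $\binom{e+m-2}{e}$ copies of $H^0(\cG|_L(-e))$. Now use $\sum_{e=0}^a\binom{e+m-2}{e}(a-e+1)=N_a$.
\end{proof}

\begin{prop}\label{prop:narrow}
Let $0<\epsilon<1$, and assume $r\le d^{m-\epsilon}$ in \ref{lab:setup}.
\begin{enumerate}
\item $\td(f)\le(\theta+1+4C\tau+o(1))N$ as $d\to\infty$.
\item Suppose that $4C\tau\le2^{-2C-2}$ and that $f$ is generic. If $r$ and $d$ are large enough in terms of $n,\epsilon,C,\tau$, then $\theta\ge\rho$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\mu=\td(p/k)$. Let $\cF\subset\cE$ be the term of the Harder--Narasimhan filtration that comprises the factors of slope at least $\tau d+D$, and let $t$ be its rank. The sheaf $\cE/\cF$ is torsion-free, and all factors are locally free along the general line $L$. By Theorem~\ref{thm:gm}, the degrees in the splitting of each factor on $L$ differ from its slope by less than $D$. Hence
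\[
\cF|_L=\bigoplus_{i=1}^t\cO_L(a_i),\qquad\tau d\le a_i\le d,
\]
where the upper bound holds because $\cF\subset\cO(d)^s$. All degrees in the splitting of $(\cE/\cF)|_L$ are at most $\tau d+2D$. Put $e=\sum_{i}(d-a_i)$. For large $d$, Lemma~\ref{lem:sections}, \eqref{eq:ratio}, \eqref{eq:h0} and $D\le2C$ give
\begin{equation}\label{eq:first}
h^0(\cF)\le tN-\frac{eN}{d+m},\qquad\mu\le h^0(\cF)+4C\tau N .
\end{equation}

The image of $\cF|_L$ in $\cT$ lies in the sum of those $\cO_L(b_i)$ with $b_i\ge\tau d$. This image has rank $t-1$ if $p\in H^0(\cF)$, and rank $t$ otherwise. In particular $\theta\ge t-1$. Together with \eqref{eq:first} and Proposition~\ref{prop:lift}~(i), this proves (i).

Now let $f$ be generic. Then
\begin{equation}\label{eq:mu}
\mu\ge\rho N-O(d^{m-1})-r\exp(O(\ell))=(\rho-o(1))N,
\end{equation}
so $t\ge\rho$ by \eqref{eq:first}. Suppose that $\theta<\rho$. Then $t=\rho$ and $p\in H^0(\cF)$. We show that $r$ is bounded, by estimating $e$ from both sides.

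\emph{An upper bound for $e$.} From \eqref{eq:first} and \eqref{eq:mu} we get $e\le(4C\tau+o(1))d$. By the assumption on $\tau$, for large $d$,
\begin{equation}\label{eq:esmall}
2^D\,\frac{e+m}{d+1}\le\frac12 .
\end{equation}
Choose $D$ of the $s$ coordinates so that the projection $\cE\to\cO(d)^D$, written $u\mapsto u'$, is injective. The determinant of $\cF$ has degree $\rho d-e$. So the $\rho$-th exterior power of $\cF\to\cO(d)^D$ gives a non-zero element $\omega\in A_e\otimes\bigwedge^\rho\C^D$. A section $u$ of $\cE$ lies in $\cF$ if and only if $u'\wedge\omega=0$. In particular $p'\wedge\omega=0$, and applying $\xi\in\Der_k(\C)$ gives
\[
(\xi p)'\wedge\omega=-p'\wedge\xi\omega .
\]
Consider the map $u\mapsto u'\wedge\omega$ on the $\mu$-dimensional space $\{\xi p\colon\xi\in\Der_k(\C)\}$. Its kernel lies in $H^0(\cF)$, and by the last equation its rank is at most $2^DN_e$. Using \eqref{eq:first}, \eqref{eq:esmall} and the first inequality in \eqref{eq:ratio}, we obtain
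\[
\mu\le\rho N-\frac{eN}{d+m}+\frac{(e+1)N}{2(d+m)}=\rho N-\frac{(e-1)N}{2(d+m)} .
\]
Comparing with \eqref{eq:mu} gives
\begin{equation}\label{eq:eupper}
e\le\exp(O(\ell))\,(1+rd^{1-m}).
\end{equation}

\emph{A lower bound for $e$.} A form $G$ of degree $\ell$ in $s$ variables restricts to a section of
\[
\cG=\mathcal{H}om(\Sym^\ell\cF,\cO(\ell d)).
\]
If this section is zero, then $G(p)=0$ in $A$, because $p\in H^0(\cF)$. By Proposition~\ref{prop:lift}~(ii), $G$ is then zero in $S_\ell$. Thus $\dim S_\ell\le h^0(\cG)$. The sheaf $\cG$ is torsion-free of rank at most $(\ell+1)^\rho$, and the degrees in its splitting on $L$ are at most $\ell e$. By Lemma~\ref{lem:sections},
\[
\dim S_\ell\le(\ell+1)^\rho(\ell e+1)^m .
\]
The set of triples $(u,P,Q)\in\wt U\times S_{\ell-1}\times S_\ell$ with $P\ne0$ and $uP=Q$ maps injectively to $S_{\ell-1}\times S_\ell$. It maps onto $\wt U$ by Proposition~\ref{prop:lift}~(iv). Hence
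\begin{equation}\label{eq:elower}
r\le2\dim S_\ell\le2(\ell+1)^\rho(\ell e+1)^m .
\end{equation}

We combine \eqref{eq:eupper} and \eqref{eq:elower}, and use $d\ge r^{1/(m-\epsilon)}$:
\[
r\le\exp(O(\ell))\,(1+rd^{1-m})^m\le\exp(O(\ell))\,r^{m(1-\epsilon)/(m-\epsilon)} .
\]
The last exponent is less than $1$ because $m\ge2$. So $r$ is bounded, which proves (ii).
\end{proof}

\section{Generic forms}\label{sec:generic}

We now combine the last two sections with the constructions of Section~\ref{sec:examples}. Recall that $m=n-1$ and $\rho=2^{n-1}$, and fix $0<\epsilon<1$.

\begin{thm}\label{thm:exact}
There are $r_1$ and $d_1$, depending only on $n$ and $\epsilon$, such that for $d\ge d_1$ and $r_1\le r\le d^{m-\epsilon}$,
\[
g(n,d,r)\le\binom{r-\rho-1}{2}.
\]
Equality holds if moreover $r\le d+\rho+1$.
\end{thm}
\begin{proof}
Let $f$ be generic and let $U$ be the complexification of an $f$-facial subspace of dimension $r$. By Proposition~\ref{prop:faces}, the upper bound amounts to
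\begin{equation}\label{eq:goal}
\dim U^2\ge(\rho+2)r-\binom{\rho+2}{2}.
\end{equation}
So we may assume that \ref{lab:setup} holds with $C=\rho+2$. Fix $\tau$ as in Proposition~\ref{prop:narrow}~(ii). For large $r$ and $d$ we get $D-1\ge\theta\ge\rho$. If $D-1=\rho$, then all coordinates of the points of $B$ are $O(\ell)$. This gives $r=O(\ell^\rho)$, which is false for large $r$. Hence $D\ge\rho+2$. The function $D\mapsto Dr-\binom D2$ is strictly increasing for $D\le r$, so \eqref{eq:goal} follows from Corollary~\ref{cor:D}. The statement on equality follows from Corollary~\ref{cor:lower}.
\end{proof}

\begin{thm}\label{thm:asymptotic}
Let $1\le j\le m$. As $d\to\infty$,
\[
g(n,d,r)=\binom{r+1}{2}-(\rho+2^j+o(1))r ,
\]
uniformly for $d^{j-1+\epsilon}\le r\le\min\bigl\{\binom{d+j}{j},d^{m-\epsilon}\bigr\}$.
\end{thm}
\begin{proof}
The lower bound is Corollary~\ref{cor:lower}. For the upper bound, let $f$ and $U$ be as in the last proof. We may assume that \ref{lab:setup} holds with $C=\rho+2^j$. For suitable $\tau$, Proposition~\ref{prop:narrow}~(ii) gives $\theta\ge\rho$. Since $\ell=O(\sqrt{\log d})$ and $D\le2C$, the set $B$ of Proposition~\ref{prop:lattice} satisfies the hypotheses of Corollary~\ref{cor:box} for large $d$. Thus
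\[
\dim U^2\ge|B+B|\ge(\rho+2^j-o(1))r.\qedhere
\]
\end{proof}

A Gram spectrahedron of a real projective variety $X\subset\P^{r-1}$ is the set of positive semidefinite quadratic forms in one residue class modulo the ideal of $X$.

\begin{cor}\label{cor:scroll}
In Theorem~\ref{thm:exact} take $r_1\ge\rho+6$. If $f$ is generic, then every face of $\gram(f)$ of rank $r$ and dimension $\binom{r-\rho-1}{2}$ is a Gram spectrahedron of a rational normal scroll of dimension $\rho+1$, possibly a cone.
\end{cor}
\begin{proof}
Equality in \eqref{eq:goal} forces $D=\rho+2$. The linear system $\wt U\supset S_1$ parametrizes an irreducible non-degenerate variety $X\subset\P^{r-1}$ of dimension $\rho+1$ and codimension $c=r-\rho-2\ge4$. By Proposition~\ref{prop:lift}~(iii), the quadrics containing $X$ form the kernel of $\Sym^2U\to U^2$, which has dimension $\binom{c+1}{2}$. An irreducible non-degenerate variety of codimension $c$ that lies on this many independent quadrics has minimal degree. For $c\ge4$ it is a rational normal scroll, and it is cut out by these quadrics (see \cite{bsv,eh}). In particular $X$ is defined over $\R$. Now apply Proposition~\ref{prop:faces}.
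\end{proof}

\begin{cor}\label{cor:list}
Fix $r\ge r_1$. For all sufficiently large $d$, the pair $(r,\delta)$ is typical if and only if $0\le\delta\le\binom{r-\rho-1}{2}$.
\end{cor}
\begin{proof}
The condition is necessary by Theorem~\ref{thm:exact}. Conversely, write $\delta=\binom a2-b+1$ with $1\le b\le a\le r-\rho-1$. Let $V$ be spanned by the monomials $x_1^{d-i}x_2^i$ with $i\in\{0,\dots,a-1,a-1+b\}$. Then $\dim V=a+1$ and $\dim V^2=2a+b$, so the kernel of $\Sym^2V\to V^2$ has dimension $\delta$.

Put $s=r-a-1\ge\rho$. Adding the monomials $x_1^{d-3^i}x_3^{3^i}$, $1\le i\le s$, to $V$ creates no new quadratic relation, as one sees from the exponents of $x_3$. The same therefore holds for all tuples in a non-empty Zariski-open set $\Omega\subset R_d^s$. Now apply Proposition~\ref{prop:adding}.
\end{proof}

Finally we measure how rare the larger faces are. This is an algebraic counterpart of counting sets with a small sumset \cite{green}. For $\kappa>0$, let $Z(r,\kappa)$ be the semialgebraic set of those $f\in\Sigma_{n,2d}$ that have a face of rank $r$ and dimension at least $\binom{r+1}{2}-\kappa r$.

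\begin{thm}\label{thm:strata}
Let $1\le j\le m$, and let $\kappa>2^j$ be a real number that is not an integer. As $d\to\infty$, uniformly for $d^{j-1+\epsilon}\le r\le d^{j-\epsilon}$,
\[
\dim Z(r,\kappa)=\bigl(\min\{\lfloor\kappa\rfloor-2^j+1,\ \rho\}+o(1)\bigr)\dim A_d .
\]
For large $d$, the set $Z(r,\kappa)$ has non-empty interior if and only if $\kappa>\rho+2^j$.
\end{thm}
\begin{proof}
The last statement follows from Theorem~\ref{thm:asymptotic}. Let $t=\min\{\lfloor\kappa\rfloor-2^j+1,\rho\}$.

For $f\in Z(r,\kappa)$ we are in the situation of \ref{lab:setup} with $C=\kappa$. Fix any $\tau$. Proposition~\ref{prop:lattice} and Corollary~\ref{cor:box} give $\theta+2^j-o(1)\le\kappa$, so $\theta\le\lfloor\kappa\rfloor-2^j$ for large $d$. By Proposition~\ref{prop:narrow}~(i) and $N_{2d}\le\rho N$, we get $\td(f)\le(t+4\kappa\tau+o(1))N$. As $\tau$ is arbitrary, this proves the upper bound.

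For the lower bound take $V_0\subset R_e$ as in \ref{lab:small} with $u=r-t+1$. Then $e=o(d)$. Let $P$ be the sum of the squares of a basis of $V_0$. For general $h\in R_{d-e}$ and $p_1,\dots,p_{t-1}\in R_d$, the form
\[
f=h^2P+p_1^2+\dots+p_{t-1}^2
\]
has the facial subspace $U=hV_0\oplus\spn(p_1,\dots,p_{t-1})$ of dimension $r$. For large $d$ we have $\dim U^2\le(2^j+t-1+o(1))r\le\kappa r$, so $f\in Z(r,\kappa)$.

It remains to find one point at which the differential of $(h,p_1,\dots,p_{t-1})\mapsto f$ has rank at least $(t-o(1))N$. Its image is $hPR_{d-e}+\sum p_iR_d$. This space has codimension at most $N_{d+e}-N_{d-e}=o(N)$ in $hR_{d+e}+\sum p_iR_d$. By Theorem~\ref{thm:fos}, choose $h_1,\dots,h_\rho\in R_{d-e}$ with $\sum h_iR_{d-e}=R_{2d-2e}$. Put $h=h_t$ and $p_i=x_1^eh_i$. Then $hR_{d+e}+\sum p_iR_d$ contains $x_1^{2e}\sum_{i\le t}h_iR_{d-e}$, whose dimension is at least
\[
N_{2d-2e}-(\rho-t)N_{d-e}=(t-o(1))N.\qedhere
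\]
\end{proof}

\begin{rem}\label{rem:open}
Three ranges of ranks are not settled here. The first is $r<r_1$. The second is the transition from the coefficient $\rho+2^j$ to $\rho+2^{j+1}$, which takes place between $r=\binom{d+j}{j}$ and $r=d^{j+\epsilon}$. The third is $r>d^{m-\epsilon}$. When $r$ is comparable to $\dim A_d$, the $r^{1+o(1)}$ parameters fixed in Proposition~\ref{prop:lift} can outnumber the coefficients of $f$, and the argument gives nothing. In particular, our results do not improve the bounds of \cite{vill} for subspaces of small codimension.
\end{rem}

\end{document}
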